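# Exact distances of multiplicity codes and their duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camps Moreno, Fidalgo-Díaz, López, Martínez-Peñas, Ruano and San-José described the dual of a multivariate multiplicity code and bounded its minimum distance from below. We determine this distance exactly, for every field, grid, multiplicity and degree, and we describe the words of minimum weight. We give a closed-form parity-check matrix for every decreasing set of derivatives. Using the dual, we find the exact distance of multiplicity codes on $\mathbb F_q^m$ throughout the range where the Schwartz–Zippel bound is vacuous. For multiplicity at most $q$, we decide exactly when the dual of such a code is equivalent to another code of the same family.

## 1. Introduction

Let $\mathbb F$ be a field, $R=\mathbb F[x_1,\dots,x_m]$, and $R_{<k}$ the space of polynomials of degree less than $k$. Let $S=S_1\times\dots\times S_m\subseteq\mathbb F^m$ be a finite grid with $s_i=|S_i|$, ordered so that $s:=s_1\ge\dots\ge s_m\ge1$.

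The Hasse derivative $f^{(v)}(a)$ is the coefficient of $(x-a)^v$ in $f$. The multiplicity of $f$ at $a$ is the least $|v|$ with $f^{(v)}(a)\ne0$. For a finite decreasing set $J\subseteq\mathbb N^m$, put
$$\mathcal M(S,J,k)=\Big\{\big((f^{(v)}(a))_{v\in J}\big)_{a\in S}: f\in R_{<k}\Big\}.$$
The choice $J=\{v:|v|<r\}$ gives the multiplicity code $C_k=\mathcal M(S,r,k)$ of Kopparty, Saraf and Yekhanin [KSY].

A word has one block for each point of $S$. Its *support* is the set of points with a nonzero block, and its *weight* is the size of its support. Duals are Euclidean. Two codes are *equivalent* if they differ by a permutation of the blocks and an invertible linear map on each block. Equivalent codes have equivalent duals.

Put
$$N=(r-1)s+\sum_i(s_i-1).$$
Then $C_k^\perp\neq0$ exactly when $k\le N$ (see Theorem 1).

### Previous results

**The dual.** For $r=1$, the duals and their distances are known from the theory of Reed–Muller and Cartesian codes [KLP, DGM, LRV]. For $m=1$, the dual is equivalent to a multiplicity code; see [CFL, §5.1] and [BHV, Appendix A].

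In general, the best results I know are those of [CFL]. That paper computes the dual for $J=\{|v|<r\}$ and for $J=[0,r-1]^m$. It shows by an example that $C_k^\perp$ need not be equivalent to any $C_{k'}$. When all $s_i=s$, it proves
$$d(C_k^\perp)\ge\Big(1-\frac{m(rs-1)-k}{rs}\Big)s^m.\tag{1}$$
If $m\ge3$ and $r\ge2$, the right side is at most $0$ for every $k\le N$.

**The code itself.** By the multiplicity Schwartz–Zippel lemma [DKSS], every nonzero $f\in\mathbb F_q[x_1,\dots,x_m]$ satisfies
$$\sum_{a\in\mathbb F_q^m}\operatorname{mult}_a f\le q^{m-1}\deg f.\tag{2}$$
On $\mathbb F_q^m$ this gives $d(C_k)\ge q^m-(k-1)q^{m-1}/r$, which is vacuous for $k>rq$. Further lower bounds, in terms of leading monomials, appear in [GT, GM].

Words of weight one have been studied separately. Bruen [Br] proved that $\deg f\ge(m+r-1)(q-1)$ if $f(0)\ne0$ and $f$ has multiplicity at least $r$ on the rest of $\mathbb F_q^m$. The corresponding problem on $\{0,1\}^m$ was solved for large $m$ by Sauermann and Wigderson [SW] over $\mathbb R$, and by Menezes [Me] in every characteristic.

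### New results

Enumerate $S_i$ periodically, with period $s_i$, as $z_{i,0},z_{i,1},\dots$, and put $P_{i,l}(x)=\prod_{j<l}(x-z_{i,j})$.

**Theorem 1 (the dual).** For every finite decreasing $J$, the words
$$\lambda_e=\Big(\prod_{i=1}^m\operatorname*{Res}_{x=a_i}\frac{(x-a_i)^{v_i}}{P_{i,e_i+1}(x)}\Big)_{a\in S,\ v\in J},$$
where $e\in\mathbb N^m$ satisfies $(\lfloor e_i/s_i\rfloor)_i\in J$ and $|e|\ge k$, form a basis of $\mathcal M(S,J,k)^\perp$.

This extends the description in [CFL] to all $J$. It is an application of classical Newton interpolation on lower sets (see [DF]). The main contributions are the next three theorems.

For $0\le\kappa\le\sum_i(s_i-1)$, define $n(\kappa)=(n_1,\dots,n_m)$ greedily, and define $\delta(\kappa)$, by
$$n_i-1=\min\Big\{s_i-1,\ \kappa-\sum_{j<i}(n_j-1)\Big\},\qquad \delta(\kappa)=n_1\cdots n_m.$$
The function $\delta$ is strictly increasing on this range. Put $\delta(\kappa)=1$ for $\kappa<0$. If all $s_i=s$, then
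$$\delta\big(\alpha(s-1)+\beta\big)=(\beta+1)s^\alpha\qquad(0\le\beta<s-1).$$

**Theorem 2 (exact dual distance).** Let $\mathbb F$, $S$ and $r\ge1$ be arbitrary, and let $0\le k\le N$. Put
$$\kappa=\max\{\lfloor k/r\rfloor,\ k-(r-1)s\},\qquad n=n(\kappa).$$

1. $d(C_k^\perp)=\delta(\kappa)$.
2. The minimum-weight words of $C_k^\perp$ have exactly the same supports as those of $\mathcal M(S,1,\kappa)^\perp$.
3. The words of $C_k^\perp$ supported in any one of these sets form a space of dimension
$$D=\#\Big\{(u,e)\in\mathbb N^m\times\mathbb N^m:\ |u|<r,\ e_i<n_i\text{ for all }i,\ \sum_i(u_in_i+e_i)\ge k\Big\}.$$
If $k\ge rs-1$, then $D=\binom{\nu+r-2}{r-1}$, where $\nu=\#\{i:n_i=s\}$.

For $m=2$, the true distance is exactly $r$ times the bound (1) whenever that bound is positive. Corollary 7 counts the minimum-weight words on $\mathbb F_q^m$.

For the last two theorems, take $\mathbb F=\mathbb F_q$, $S=\mathbb F_q^m$ and $r\ge2$, so that $N=(r-1)q+m(q-1)$. Let $w(h)$ be the sum of the base-$q$ digits of $h$, and put
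$$L=\lceil\log_qr\rceil,\qquad\gamma=\max_{0\le h<r}w(h),\qquad k_0=(r-1)q+L(q-1)-\gamma+1.$$
Since $\gamma\ge w(q^{L-1}-1)=(L-1)(q-1)$, we always have $k_0\le rq$. If $r\le q$, then $\gamma=r-1$ and $k_0=r(q-1)+1$.

**Theorem 3 (exact distance in high degree).** For every $k\ge k_0$, and in particular for every $k\ge rq$,
$$d(C_k)=\delta(N+1-k-\gamma).$$

For example, take $q=7$, $m=3$, $r=2$ and $k=20$. Then $d(C_k)=6$ and $d(C_k^\perp)=98$, while the Schwartz–Zippel bound and (1) are both negative.

**Theorem 4 (when the dual is a multiplicity code).** Let $m\ge2$, $2\le r\le q$ and $1\le k\le k'\le N$. Then $C_k^\perp$ is equivalent to $C_{k'}$ if and only if
$$k'=N\qquad\text{and}\qquad\binom{m+k-1}{m}=\binom{m+r-2}{m-1}.$$

The relation "$C_k^\perp$ is equivalent to $C_{k'}$" is symmetric in $k$ and $k'$, so assuming $k\le k'$ loses nothing. The condition never holds for $r=2$. It does hold, for instance, for $m=2$, $r=3$, $k=2$, $k'=N$.

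## 2. Proof of Theorem 1

We associate with a word $c$ the functional $f\mapsto\sum_{a,v}c_{a,v}f^{(v)}(a)$ on $R$. The word lies in the dual exactly when this functional kills $R_{<k}$.

For a monic univariate polynomial $Q$ that splits over $\mathbb F$, put
$$\rho_Q(h)=\sum_c\operatorname*{Res}_{x=c}\frac hQ=\sum_{c,v}h^{(v)}(c)\operatorname*{Res}_{x=c}\frac{(x-c)^v}{Q}.$$
If $c$ is a root of multiplicity $l$, only the orders $v<l$ occur at $c$, and the order $l-1$ has a nonzero coefficient.

By partial fractions, $\rho_Q(h)$ is the coefficient of $x^{-1}$ in the expansion of $h/Q$ at infinity. It is therefore $0$ if $Q\mid h$ or $\deg h<\deg Q-1$. It is $1$ if $h$ is monic of degree $\deg Q-1$.

Let $\Delta=\{e:(\lfloor e_i/s_i\rfloor)_i\in J\}$, a set of size $|J||S|$. The roots of $P_{i,e_i+1}$ lie in $S_i$ and have multiplicity at most $\lfloor e_i/s_i\rfloor+1$. Since $J$ is decreasing, for $e\in\Delta$ the functional $\bigotimes_i\rho_{P_{i,e_i+1}}$ involves only orders in $J$. It is the functional of $\lambda_e$.

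Put $P_{e'}=\prod_iP_{i,e'_i}(x_i)$ for $e'\in\mathbb N^m$. By the properties of $\rho_Q$, the value $\lambda_e(P_{e'})$ is $1$ if $e=e'$ and $0$ otherwise. Hence the $\lambda_e$ with $e\in\Delta$ are independent, and so form a basis of the space of all words.

The $P_{e'}$ with $|e'|<k$ form a basis of $R_{<k}$. Thus $\sum_{e\in\Delta} c_e\lambda_e$ lies in the dual if and only if $c_e=0$ whenever $|e|<k$. ∎

## 3. The dual distance

Fix a graded monomial order. For a nonempty $T\subseteq S$, let $I(T)$ be its vanishing ideal. Let $E(T)$ be the set of exponents of the monomials that are not leading monomials of elements of $I(T)$.

We use standard Gröbner basis facts. The set $E(T)$ is decreasing and is contained in $\prod_i[0,s_i-1]$. Its monomials form a basis of the functions on $T$, so $|E(T)|=|T|$. Put
$$\tau(T)=\max\{|e|:e\in E(T)\},\qquad \operatorname{ev}_T(f)=(f^{(v)}(a))_{a\in T,\ |v|<r}.$$
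The words of $C_k^\perp$ supported in $T$ form the annihilator of $\operatorname{ev}_T(R_{<k})$.

The following lemma is an elementary relative of the regularity bounds for powers of ideals of points in [Ch, GGP].

**Lemma 5.** Let $\tau=\tau(T)$. The map $\operatorname{ev}_T$ is surjective on the polynomials of degree at most $\tau+(r-1)\min\{s,\tau+1\}$.

*Proof.* For $a\in T$, choose $\ell_a$ of degree at most $\tau$ that equals $1$ at $a$ and $0$ on $T\setminus\{a\}$. Define
$$F_{a,i}=\prod_{c\in S_i}(x_i-c)\quad\text{if }s\le\tau+1,\qquad F_{a,i}=(x_i-a_i)\ell_a\quad\text{otherwise}.$$
In both cases $F_{a,i}$ vanishes on $T$ and has degree at most $\min\{s,\tau+1\}$. Its linear part at $a$ is a nonzero multiple of $x_i-a_i$.

For $|u|<r$, consider $\ell_a\prod_iF_{a,i}^{u_i}$, which satisfies the stated degree bound. At $a$, it is a nonzero multiple of $(x-a)^u$ plus terms of higher degree. At every other point of $T$, its multiplicity exceeds $|u|$. If the pairs $(a,u)$ are ordered by $|u|$, the images of these polynomials under $\operatorname{ev}_T$ form a square triangular matrix with nonzero diagonal. ∎

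The next inequality is familiar from Cartesian codes. We also need its equality case.

**Lemma 6.** If $b_i$ are integers with $1\le b_i\le s_i$ and $\sum_i(b_i-1)=\kappa$, then $\prod_ib_i\ge\delta(\kappa)$. Equality forces $b$ to be a permutation of $n(\kappa)$.

*Proof.* Take a minimizer $b$ and sort it in decreasing order. This preserves the constraints, because the $s_i$ are decreasing. If the sorted $b$ is not $n(\kappa)$, there are $i<j$ with $b_i<s_i$ and $b_j>1$. Since $b_i\ge b_j$, we have $(b_i+1)(b_j-1)<b_ib_j$, contradicting minimality. ∎

**Proof of Theorem 2.** By the definition of $\kappa$, every integer $\tau\ge0$ satisfies
$$\tau+(r-1)\min\{s,\tau+1\}\ge k\iff\tau\ge\kappa.\tag{3}$$
Taking $\tau=\sum_i(s_i-1)$ shows that $n(\kappa)$ is defined.

*Lower bound.* Let $T$ be the support of a nonzero word of $C_k^\perp$. Then $\operatorname{ev}_T$ is not surjective on $R_{<k}$, so Lemma 5 and (3) give $\tau(T)\ge\kappa$. Since $E(T)$ is decreasing, it contains some $e$ with $|e|=\kappa$, together with the whole box below $e$. By Lemma 6,
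$$|T|=|E(T)|\ge\prod_i(e_i+1)\ge\delta(\kappa).\tag{4}$$

*Equality.* Call $T$ *extremal* if $|T|=\delta(\kappa)$ and $\tau(T)\ge\kappa$. A subgrid with side lengths $n_1,\dots,n_m$ is extremal. By the preceding paragraph, the support of any dual word of weight $\delta(\kappa)$ is extremal.

Conversely, let $T$ be extremal. Equality holds throughout (4), so $E(T)=\prod_i[0,b_i-1]$ for a permutation $b$ of $n$. Hence there are $F_1,\dots,F_m\in I(T)$ with leading monomials $x_1^{b_1},\dots,x_m^{b_m}$.

Every monomial is the leading monomial of exactly one of the polynomials
$$F^ux^e\qquad(u\in\mathbb N^m,\ e\in E(T)).$$
They therefore form a basis of $R$. Since the order is graded, $F^ux^e$ has degree $\sum_i(u_ib_i+e_i)$, and those of degree less than $k$ form a basis of $R_{<k}$.

The map $\operatorname{ev}_T$ kills the polynomials with $|u|\ge r$. It is surjective on $R$ by Lemma 5, and the number of remaining polynomials equals the dimension of its target. So the polynomials with $|u|<r$ map to a basis.

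The codimension of $\operatorname{ev}_T(R_{<k})$ is therefore the number of $F^ux^e$ with $|u|<r$ and degree at least $k$. This number is $D$. The largest degree with $|u|<r$ is
$$\kappa+(r-1)n_1=\kappa+(r-1)\min\{s,\kappa+1\}\ge k,\tag{5}$$
where the inequality follows from (3). So $D\ge1$, and some nonzero dual word is supported in $T$. By (4), its support is all of $T$.

This proves part 1 and the first claim of part 3. It also shows that the minimum-weight supports are exactly the extremal sets. Extremality depends only on $\kappa$, so the same statement with $(r,k)$ replaced by $(1,\kappa)$ gives part 2.

Finally, let $k\ge rs-1$. Then $\kappa=k-(r-1)s$ and $n_1=s$, so (5) is an equality. The pairs counted by $D$ are then those with $e_i=n_i-1$ for all $i$, with $|u|=r-1$, and with $u$ supported on $\{i:n_i=s\}$. There are $\binom{\nu+r-2}{r-1}$ of them. ∎

On $\mathbb F_q^m$ we use two classical facts [DGM].

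- The code $\mathcal M(\mathbb F_q^m,1,\kappa)^\perp$ is the Reed–Muller code of degree at most $m(q-1)-\kappa$.
- Write $\kappa=\alpha(q-1)+\beta$ with $0\le\beta<q-1$. If $\beta=0$, the minimum-weight supports of this code are the affine $\alpha$-flats. If $\beta>0$, they are the unions of $\beta+1$ distinct parallel $\alpha$-flats in an $(\alpha+1)$-flat.

**Corollary 7.** For $\mathbb F=\mathbb F_q$ and $S=\mathbb F_q^m$, these sets are the minimum-weight supports of $C_k^\perp$. In terms of Gaussian binomial coefficients, the number of minimum-weight words is
$$(q^D-1)\cdot\begin{cases}q^{m-\alpha}\binom m\alpha_q&\text{if }\beta=0,\\[4pt] q^{m-\alpha-1}\binom m{\alpha+1}_q\,\frac{q^{\alpha+1}-1}{q-1}\binom q{\beta+1}&\text{if }\beta>0.\end{cases}$$

*Proof.* By Theorem 2, each support carries $q^D-1$ words, so it remains to count supports. If $\beta>0$, a support spans its $(\alpha+1)$-flat. It also determines the parallel class: it omits a member of that class, and every other hyperplane direction in the flat meets that member. ∎

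## 4. The distance in high degree

Here $S=\mathbb F_q^m$ and $r\ge2$. Put $H_i=x_i-x_i^q$. The support of the word of a polynomial $f$ is
$$T(f)=\{a\in\mathbb F_q^m:\operatorname{mult}_af<r\}.$$

### The construction

**Lemma 8.** Let $g\in R$ and $0\le j<r$. There is $f\in R$ with
$$\deg f\le\deg g+(r-1)q-w(r-1-j)$$
such that $f-g(a)H_1^j$ has multiplicity at least $r$ at $a$, for every $a\in\mathbb F_q^m$. In particular, $T(f)=\{a:g(a)\neq0\}$, and $f$ has multiplicity exactly $j$ on this set.

*Proof.* The polynomial $g^{q^L}-g(a)=(g-g(a))^{q^L}$ has multiplicity at least $q^L\ge r$ at $a$. Also,
$$g^{q^L}=g(x_1^{q^L},\dots,x_m^{q^L}),\qquad x_i^{q^L}=x_i-\sum_{l<L}H_i^{q^l}.$$
Taylor expansion writes $g^{q^L}$ as a linear combination of terms $g^{(v)}H^u$ in which $|u|$ is a sum of $|v|$ powers of $q$. Digit sums are subadditive, so $|v|\ge w(|u|)$. Such a term thus has degree at most $\deg g+q|u|-w(|u|)$.

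Multiply the expansion by $H_1^j$ and delete the terms with $|u|\ge r-j$. Call the result $f$. The deleted terms have multiplicity at least $r$ everywhere on $\mathbb F_q^m$, so $f$ has the required local behaviour. The function $h\mapsto qh-w(h)$ is increasing, and the remaining terms have $|u|\le r-1-j$. This gives the degree bound. ∎

### The matching lower bound

Let $\Omega$ be an algebraic closure of $\mathbb F_q$. For $\xi\in\Omega^m$, write $\xi^{[l]}=(\xi_1^{q^l},\dots,\xi_m^{q^l})$. Define a formal arc, and a functional on $\Omega[x_1,\dots,x_m]$, by
$$\phi(t)=\sum_{l\ge0}\xi^{[l]}t^{q^l},\qquad \mu_\xi(F)=\sum_{a\in\mathbb F_q^m}[t^{r-1}]\,F(a+\phi(t)).$$
Here $[t^{r-1}]$ extracts the coefficient of $t^{r-1}$. The next lemma says that $\mu_\xi$ is a word of $C_N^\perp\otimes\Omega$.

**Lemma 9.** If $\deg F<N$, then $\mu_\xi(F)=0$.

*Proof.* As in Section 3, the polynomials $H^ux^e$ with all $e_i<q$ and $q|u|+|e|<N$ span the polynomials of degree less than $N$. Telescoping gives $H_i(a+\phi(t))=\xi_it$. Hence
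$$\sum_a(H^ux^e)(a+\phi(t))=\xi^ut^{|u|}\prod_i\sum_{c\in\mathbb F_q}(c+\phi_i(t))^{e_i}.$$
The inner sum is $0$ for $e_i<q-1$ and $-1$ for $e_i=q-1$. A nonzero coefficient of $t^{r-1}$ therefore requires $|u|=r-1$ and $|e|=m(q-1)$, which would give degree $N$. ∎

We will multiply $f$ by a polynomial of low degree so that only one point contributes to $\mu_\xi$. The Vandermonde step below adapts the BCH argument of Kasami, Lin and Peterson [KLP].

**Proposition 10.** Suppose that $f\in R$ has multiplicity exactly $j<r$ at some point of $\mathbb F_q^m$. If $1\le K\le(m-L)(q-1)$ and
$$\deg f\le N-K-w(r-1-j),$$
then $|T(f)|\ge\delta(K)$.

*Proof.* Translate so that the point is $0$. Let $f_j\ne0$ be the homogeneous part of $f$ of degree $j$. Put $T=T(f)$, and suppose that $|T|<\delta(K)$. The hypothesis on $K$ implies $L<m$.

*Step 1: coordinates.* Let $M(\xi)$ be the Moore matrix with columns $\xi^{[0]},\dots,\xi^{[m-1]}$. When it is invertible, define linear forms $y_0,\dots,y_{m-1}$ by
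$$x=\sum_{l=0}^{m-1}y_l(x)\,\xi^{[l]}.$$
The least nonnegative integer with digit sum at least $K$ is $\delta(K)-1$, and $\delta(K)\le q^{m-L}$. So every $h$ with $0\le h<|T|$ has a base-$q$ expansion $h=\sum_{i<m-L}h_iq^i$ with $w(h)<K$. Put
$$Y_h=\prod_{i<m-L}y_{L+i}^{h_i},\qquad V(\xi)=\det\big(Y_h(a)\big)_{0\le h<|T|,\ a\in T}.$$
Each $Y_h$ has degree less than $K$. The function $V$ is rational in $\xi$, and is defined wherever $\det M(\xi)\ne0$.

*Step 2: $V$ is not identically zero.* Let the entries of $\xi$ be a basis of $\mathbb F_{q^m}$ over $\mathbb F_q$. Then $M(\xi)$ is invertible and $\xi^{[m]}=\xi^{[0]}$.

For $a\in\mathbb F_q^m$, apply Frobenius to $a=\sum_ly_l(a)\xi^{[l]}$. This gives $y_{l+1}(a)=y_l(a)^q$, with indices modulo $m$. Hence $y_L(a)$ determines $a$, and $Y_h(a)=y_L(a)^h$. So $V(\xi)$ is a nonzero Vandermonde determinant.

*Step 3: choice of $\xi$.* Since $\Omega$ is infinite, we can now fix a possibly different $\xi$ such that $\det M(\xi)$, $V(\xi)$ and $f_j(\xi)$ are all nonzero. Some linear combination $g$ of the $Y_h$ then equals $1$ at $0$ and vanishes on $T\setminus\{0\}$. It has degree at most $K-1$ and involves only $y_L,\dots,y_{m-1}$.

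Write $r-1-j=\sum_{l<L}c_lq^l$ in base $q$, and put $p=\prod_{l<L}y_l^{c_l}$. Then
$$\deg(fgp)\le\deg f+K-1+w(r-1-j)<N.$$

*Step 4: evaluation.* All congruences in this step are modulo $t^r$. Since $q^L\ge r$, we have $\phi(t)\equiv\sum_{l<L}\xi^{[l]}t^{q^l}$. Thus $y_l(\phi(t))\equiv t^{q^l}$ for $l<L$, and $y_l(\phi(t))\equiv0$ for $l\ge L$. It follows that
$$g(a+\phi(t))\equiv g(a),\qquad p(\phi(t))\equiv t^{r-1-j}.$$
The contributions to $\mu_\xi(fgp)$ are as follows.

- A point $a\notin T$ contributes $0$, because $f(a+\phi(t))\equiv0$.
- A point $a\in T\setminus\{0\}$ contributes $0$, because $g(a)=0$.
- The origin contributes $f_j(\xi)$, because $f(\phi(t))=f_j(\xi)t^j+O(t^{j+1})$.

So $\mu_\xi(fgp)=f_j(\xi)\ne0$, contradicting Lemma 9. ∎

**Proof of Theorem 3.** Put $K=N+1-k-\gamma$. The hypothesis $k\ge k_0$ says exactly that $K\le(m-L)(q-1)$.

If $K\le0$, the lower bound $d(C_k)\ge1$ is trivial. If $K\ge1$, a nonzero word comes from a polynomial $f$ with $\deg f\le N-K-\gamma$ that has some multiplicity $j<r$. Since $w(r-1-j)\le\gamma$, Proposition 10 gives $d(C_k)\ge\delta(K)$.

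For the upper bound, put $K^+=\max\{K,0\}$. Choose $A_i\subseteq\mathbb F_q$ of size $n_i(K^+)$, and let
$$g=\prod_i\prod_{c\in\mathbb F_q\setminus A_i}(x_i-c).$$
This polynomial has degree $m(q-1)-K^+$ and is nonzero at exactly $\delta(K)$ points. Apply Lemma 8 with $j$ chosen so that $w(r-1-j)=\gamma$. The resulting $f$ has weight $\delta(K)$ and degree at most $N-K^+-\gamma\le k-1$. ∎

Proposition 10 with $K=1$, and Lemma 8 with $g=\prod_i(1-x_i^{q-1})$, also give a sharp form of Bruen's bound.

**Corollary 11.** Let $m>\lceil\log_qr\rceil$ and $0\le j<r$. Consider the polynomials over $\mathbb F_q$ with multiplicity exactly $j$ at $0$ and at least $r$ on $\mathbb F_q^m\setminus\{0\}$. Their least degree is
$$m(q-1)+(r-1)q-w(r-1-j).$$

For $j=0$, this exceeds Bruen's bound whenever $r>q$. For $q=2$, it is the characteristic-two case of the problem treated in [Me], and I claim no priority there.

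## 5. Proof of Theorem 4

A code of distance $q^m$ projects injectively to every block. It is therefore equivalent to a repetition code $\{(c,\dots,c):c\in W\}$ for a subspace $W$. Any two such codes of the same dimension are equivalent.

For $k\le r$, one block determines the polynomial, so $C_k$ has distance $q^m$ and dimension $\binom{m+k-1}m$. By Theorem 2 and $m\ge2$, the code $C_{k'}^\perp$ has distance $q^m$ exactly when $k'=N$. Its dimension is then $\binom{m+r-2}{m-1}$. This proves the theorem for $k\le r$.

For $k>r$ the binomial identity fails, so we must rule out an equivalence. Suppose that $C_k^\perp$ is equivalent to $C_{k'}$. Let $\kappa\ge1$ be the parameter of Theorem 2 for $k$.

*Step 1: the parameters.* If $k'\le r(q-1)$, then $k\le r(q-1)$, so $\kappa\le q-1$ and $d(C_k^\perp)\le q$. But (2) gives $d(C_{k'})>q^{m-1}\ge q$, a contradiction. Hence $k'\ge k_0$. Comparing Theorems 2 and 3 now gives
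$$k'-1=N-\kappa-(r-1),\qquad 1\le\kappa\le(m-1)(q-1).$$

*Step 2: minimum-weight words of $C_{k'}$ with equal supports are proportional.* Let $f\in R_{<k'}$ give a minimum-weight word. We claim that $f(a)\neq0$ for every $a\in T(f)$.

If $\kappa<(m-1)(q-1)$, a point of multiplicity $j$ with $1\le j<r$ would have $w(r-1-j)\le r-2$. Proposition 10 would then give $|T(f)|\ge\delta(\kappa+1)$, which is false.

If $\kappa=(m-1)(q-1)$, then $\deg f\le r(q-1)$ and $|T(f)|=q^{m-1}$. The points outside $T(f)$ already contribute $r(q-1)q^{m-1}$ to the sum in (2). So the multiplicity on $T(f)$ is $0$, and the claim holds.

Now take two independent minimum-weight words with the same support. Some nontrivial combination has value $0$ at a chosen point of that support. By minimality this combination has the same support, contradicting the claim.

*Step 3: the minimum-weight words of $C_{k'}$.* Apply Lemma 8, with $j=0$, to the minimum-weight words of the Reed–Muller code of degree at most $m(q-1)-\kappa$. We obtain minimum-weight words of $C_{k'}$ in which all derivatives of positive order vanish.

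By Theorem 2(2), the number of distinct supports obtained equals the number of minimum-weight supports of $C_k^\perp$. By the assumed equivalence, this is also the number for $C_{k'}$. So every minimum-weight support of $C_{k'}$ is obtained.

By Step 2, every block of every minimum-weight word of $C_{k'}$ is thus a multiple of $(1,0,\dots,0)$. Through the equivalence, the blocks of the minimum-weight words of $C_k^\perp$ at any fixed point span a space of dimension at most one.

*Step 4: a contradiction.* Choose $A_i\subseteq\mathbb F_q$ with $0\in A_i$ and $|A_i|=n_i(\kappa)$. Put $Q_i=\prod_{c\in A_i}(x-c)$. The functional
$$\rho_{Q_1^r}\otimes\rho_{Q_2}\otimes\dots\otimes\rho_{Q_m}$$
kills all polynomials of degree less than $\kappa+(r-1)n_1$. By (5), it is a word of $C_k^\perp$, and its weight is $\delta(\kappa)$.

Its block at $0$ involves only orders $(v,0,\dots,0)$, with a nonzero entry at $v=r-1\ge1$. Interchanging $x_1$ and $x_2$ gives another minimum-weight word, whose block at $0$ is not proportional to the first. This contradicts Step 3. ∎

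## 6. Scope

Theorems 1 and 2 place no restriction on the field, grid or multiplicity. Theorems 3 and 4 concern $\mathbb F_q^m$. This paper does not determine $d(C_k)$ for all $k<k_0$, and it does not extend Theorem 4 to $r>q$.
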